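\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Gluing Higgs bundles on degenerating surfaces]{A short proof of the gluing theorem for Higgs bundles on degenerating Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Swoboda's gluing theorem, which realizes rank-$2$ solutions of the self-duality equations with logarithmic singularities on a noded Riemann surface as limits of solutions on smooth surfaces. We glue flat connections, take the harmonic metric on each smooth surface, and control the resulting solution by an elementary, conformally invariant estimate in which the lengths of the necks do not appear.
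\end{abstract}

\maketitle

\section{Introduction}

Hitchin's self-duality equations \cite{Hi} on a Riemann surface read
\begin{equation}\label{eq:hit}
F_A^{\perp}+[\Phi\wedge\Phi^*]=0,\qquad \bar\partial_A\Phi=0.
\end{equation}
Here $A$ is a unitary connection on a hermitian vector bundle $E$ of rank $2$, $F_A^\perp$ is its trace-free curvature, and the Higgs field $\Phi$ is a $(1,0)$-form with values in $\mathfrak{sl}(E)$. On a closed surface, the moduli space of solutions parametrizes both Higgs bundles \cite{Hi,Si} and projectively flat connections \cite{Do,Co}. It is natural to ask how solutions behave when the complex structure degenerates. Wolf \cite{Wo} studied this question for harmonic maps between hyperbolic surfaces, and Swoboda \cite{Sw} proved a gluing theorem for Eq.~\eqref{eq:hit}. The purpose of this note is to give a short proof of the latter.

\medskip
Let $\Sigma_0=(\Sigma,J_0)$ be a compact connected Riemann surface with a finite set $\mathfrak p$ of nodes, each having a neighborhood of the form $\{zw=0\}$. Let $(A_0,\Phi_0)$ be a solution on $\Sigma^\times=\Sigma\setminus\mathfrak p$ with logarithmic singularities, cf.~\S\ref{ss:model}. On the $z$-branch at $p\in\mathfrak p$ it is thus asymptotic to a model solution
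\begin{equation}\label{eq:model}
A^{\md}=d+\alpha\,\sigma\Big(\frac{dz}{z}-\frac{d\bar z}{\bar z}\Big),\qquad
\Phi^{\md}=C\,\sigma\,\frac{dz}{z},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
with parameters $(\alpha,C)=(\alpha_{p,+},C_{p,+})\in\R\times\C$. The same holds on the $w$-branch with parameters $(\alpha_{p,-},C_{p,-})$. The hypotheses of \cite{Sw} are:
\begin{itemize}
\item[\bf(A1)] None of the constants $C_{p,\pm}$ vanishes.
\item[\bf(A2)] At each node, $(\alpha_{p,-},C_{p,-})=-(\alpha_{p,+},C_{p,+})$.
\item[\bf(A3)] Some zero of $\det\Phi_0$ is simple.
\end{itemize}

\begin{theorem}[Gluing theorem, {\cite[Theorem 1.1]{Sw}}]\label{thm:main}
Let $(A_0,\Phi_0)$ be as above, subject to (A1--A3), and let $\Sigma_n$ be smooth Riemann surfaces which converge to $\Sigma_0$ in the sense of \S\ref{ss:family}. For all large $n$, Eq.~\eqref{eq:hit} has a smooth solution $(A_n,\Phi_n)$ on $\Sigma_n$ such that $(A_n,\Phi_n)\to(A_0,\Phi_0)$ uniformly, with all derivatives, on compact subsets of $\Sigma^\times$.
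\end{theorem}

The nodes need not be separating, and the necks may be pinched at unrelated rates. In (A3), one simple zero on one component of $\Sigma^\times$ is enough.

\medskip
The proof in \cite{Sw}, which Kydonakis \cite{Ky} adapted to $\mathrm{Sp}(4,\R)$, is perturbative. Approximate solutions are built from the decay estimates of Biquard--Boalch \cite{BB} and a Poisson problem in weighted spaces. They are then corrected by a contraction mapping. The main difficulty is that the inverse of the linearized operator must be controlled as the necks grow. This is done with the Cappell--Lee--Miller gluing theorem and a study of the deformation complex on $\Sigma_0$.

None of these steps is needed here. We glue the flat connection $A_0+\Phi_0+\Phi_0^*$, which only requires parallel transport. The classical theorem of Donaldson and Corlette then supplies a solution on each $\Sigma_n$. That theorem concerns one fixed closed surface and does not say where the solution lies, so the issue is to prove convergence. We show that if a flat connection satisfies the equations up to an error $\eps$ in $L^1$, then on every coordinate disk it is within $L^1$ distance $K(\eps^{1/2}+\eps)$ of the exact solution. The constant $K$ is \emph{absolute}, and so the degeneration plays no role in the estimate. Apart from the existence theorem just mentioned, we use only textbook analysis on a fixed disk or annulus.

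\medskip
Several ingredients have precedents. Cutting off a complex gauge transformation to the model is the device which \cite{Sw} applies to Higgs pairs. The strategy of comparing a harmonic metric, already known to exist, with an approximate solution whose error is small in $L^1$ was used by Mochizuki \cite{Mo} and Mochizuki--Szab\'o \cite{MS} for large Higgs fields on a fixed surface. Lemma~\ref{lem:line} is a version for flat bundles of the Chern--Weil formula and of the inequality for $\Delta\log\Tr$ in \cite[\S3]{Si}; cf.\ also \cite{Co}. Gradient bounds like Lemma~\ref{lem:scalar}, uniform in the conformal class, are due to Laurain--Rivi\`ere \cite{LR} and Li--Sun \cite{LS}. We prove the one we need with a bounded test function, in the manner of Boccardo--Gallou\"et \cite{BG}.

\medskip
Section~\ref{s:setup} fixes the setting. In Section~\ref{s:app} we construct the approximate solutions and show that they are irreducible. Section~\ref{s:glue} contains the estimate and the proof of Theorem~\ref{thm:main}.

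\section{Higgs bundles and flat connections}\label{s:setup}

\subsection{Hitchin's equations}

Endomorphisms carry the inner product $\langle a,b\rangle=\Tr(ab^*)$. In a holomorphic coordinate $x+iy$ we write $1$-forms as $\eta=\eta_x\,dx+\eta_y\,dy$ and use Euclidean norms; the indices $j,l$ run over $\{x,y\}$. The integrals $\int|\eta|^2$ of a $1$-form and $\int|\nu|$ of a $2$-form do not depend on the coordinate, and so are defined on any Riemann surface $X$. A \emph{coordinate disk} in $X$ is a holomorphically embedded copy of the unit disk $B\subset\C$.

We fix a unitary connection on $\det E$ and consider only connections on $E$ which induce it. Such a connection splits uniquely as
\[
D=A+\psi,\qquad \psi=\Phi+\Phi^*,\qquad \Phi=\tfrac12(\psi+i*\psi),
\]
where $A$ is unitary and $\psi$ is hermitian and trace-free. We call $D$ \emph{flat} if $F_D^\perp=0$, omitting the word ``projectively''. Flatness is preserved by the action $g^*D=g^{-1}\circ D\circ g$ of sections $g$ of $\SL(E)$. The \emph{tension} of $D$ and its total mass are
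\[
\mu(D)=d_A*\psi,\qquad \eps(D)=\int_X|\mu(D)|.
\]
The skew-hermitian part of $F_D$ is $F_A+[\Phi\wedge\Phi^*]$, its hermitian part is $d_A\psi=\bar\partial_A\Phi+\partial_A\Phi^*$, and $\mu(D)=-i(\bar\partial_A\Phi-\partial_A\Phi^*)$. Hence $(A,\Phi)$ solves Eq.~\eqref{eq:hit} if and only if $D$ is flat and $\mu(D)=0$. We then call $D$ \emph{harmonic}.

\begin{theorem}[Donaldson \cite{Do}, Corlette \cite{Co}]\label{thm:DC}
Let $D$ be a smooth flat connection on $E$ over a closed connected Riemann surface. Suppose that $D$ is irreducible, i.e.\ preserves no line subbundle. Then $g^*D$ is harmonic for some smooth, positive definite hermitian section $g$ of $\SL(E)$.
\end{theorem}

Equivalently, the metric $\langle g^{-2}\cdot,\cdot\rangle$ defines a harmonic map to hyperbolic $3$-space, equivariant under the holonomy of $D$ in $\mathrm{PSL}(2,\C)$.

\subsection{The degenerating surfaces}\label{ss:family}

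Fix disjoint neighborhoods $U_p=\{zw=0,\ |z|,|w|\le1\}$ of the nodes. Over each of the punctured disks making up $U_p\setminus\{p\}$, fix a unitary frame of $E$ in which the connection on $\det E$ is trivial. Eq.~\eqref{eq:model} refers to these frames.

\emph{Plumbing} with parameters $t_p\in\C$, $0<|t_p|<1$, removes the disks $|z|<|t_p|^{1/2}$ and $|w|<|t_p|^{1/2}$ from $U_p$ and glues the remaining annuli by $zw=t_p$. The result is a closed connected Riemann surface. Identifying the two frames at each node gives a hermitian bundle over it, again called $E$, with a unitary connection on $\det E$.

We say that $\Sigma_n$ \emph{converges} to $\Sigma_0$ if it is obtained from $(\Sigma,J_n)$ by plumbing with parameters $t_{n,p}\to0$, where the complex structures $J_n$ equal $J_0$ on the sets $U_p$ and tend to $J_0$ in $C^\infty$. The families in \cite[\S2.2]{Sw} are those with $J_n=J_0$. Every compact subset of $\Sigma^\times$ is a subset of $\Sigma_n$ for large $n$.

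\subsection{The local model}\label{ss:model}

Writing $z=\exp(-\tau-i\vartheta)$, and likewise for $w$, identifies each end of $\Sigma^\times$ with the flat cylinder $[0,\infty)\times S^1$. We say that a solution $(A_0,\Phi_0)$, taken as usual in a gauge in which it is smooth on $\Sigma^\times$, has \emph{logarithmic singularities} if on each end
\begin{equation}\label{eq:H1}
(A_0,\Phi_0)-(A^{\md},\Phi^{\md})\in H^1([0,\infty)\times S^1).
\end{equation}

This is weaker than the weighted condition of \cite[\S2.4]{Sw}. There, with $r=|z|$, the Euclidean coefficients $u$ of the difference satisfy $r^{1-\delta}\nabla u\in L^2(B)$ for some $\delta>0$. Hardy's inequality $\int_0^1f^2r\,dr\le\int_0^1(f')^2r^3\,dr$, valid when $f(1)=0$ and applied to a cutoff of $|u|$, then gives $u\in L^2(B)$. The two conditions $u,\,r\nabla u\in L^2(B)$ are Eq.~\eqref{eq:H1} in the coordinate $z$.

The flat connection of the model solution is $d+\eta_\infty$, where
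\[
\eta_\infty=2\sigma\big(-\re C\,d\tau+(\im C-i\alpha)\,d\vartheta\big).
\]
Its holonomy around the cylinder is $M_\infty=\exp\big(4\pi(i\alpha-\im C)\sigma\big)$. Multiplying all Higgs fields by a constant of modulus one affects neither Eq.~\eqref{eq:hit} nor the hypotheses or conclusion of Theorem~\ref{thm:main}. By (A1) we may therefore assume that $\im C_{p,\pm}\ne0$ for all $p$. Then, on every end, \emph{the two eigenvalues of $M_\infty$ are distinct}.

\section{Approximate solutions}\label{s:app}

\subsection{Gluing the flat connection}

Set $\psi_0=\Phi_0+\Phi_0^*$ and $D_0=A_0+\psi_0$. Consider one end of $\Sigma^\times$. For $m\in\mathbb N$, let $d+\eta_m$ be the restriction of $D_0$ to $[m,m+1]\times S^1$, translated to the fixed annulus $Z=[0,1]\times S^1$. Since $\eta_m$ is trace-free, this connection has zero curvature. By Eq.~\eqref{eq:H1}, $\eta_m\to\eta_\infty$ in $H^1(Z)$, and hence in $L^4(Z)$.

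\begin{lemma}\label{lem:normal}
For large $m$ there are smooth maps $k_m\colon Z\to\SL(2,\C)$ such that $k_m^*(d+\eta_m)=d+\eta_\infty$ and $k_m\to1$ in $H^2(Z)$.
\end{lemma}

\begin{proof}
For $m\le\infty$ let $P_m\colon[0,1]\times\R\to\SL(2,\C)$ be the parallel frame on the universal cover given by
\begin{equation}\label{eq:frame}
dP_m=-\eta_mP_m,\qquad P_m(0,0)=1.
\end{equation}
Put $Q=[0,1]\times[0,2\pi]$. Since $|d\log|P_m||\le|\eta_m|$ is bounded in $L^4(Q)$, Morrey's inequality bounds $P_m$ in $C^0(Q)$. Eq.~\eqref{eq:frame} then bounds it in $W^{1,4}(Q)$, which embeds compactly into $C^0(Q)$. Every limit point solves Eq.~\eqref{eq:frame} for $m=\infty$, so $P_m\to P_\infty$ uniformly on $Q$. Now Eq.~\eqref{eq:frame} gives convergence in $W^{1,4}(Q)$ and, after one differentiation, in $H^2(Q)$.

We have $P_m(\tau,\vartheta+2\pi)=P_m(\tau,\vartheta)M_m$, where $M_m=P_m(0,2\pi)\to M_\infty$. For finite $m$ the matrices $M_m$ are holonomies of $D_0$ along freely homotopic loops, and so are conjugate to each other. They therefore have the same two distinct eigenvalues as their limit $M_\infty$, and their eigenlines converge to those of $M_\infty$. Thus there are $S_m\in\SL(2,\C)$ with $S_m\to1$ and $M_mS_m=S_mM_\infty$. The map $k_m=P_mS_mP_\infty^{-1}$ is $2\pi$-periodic in $\vartheta$, tends to $1$ in $H^2(Z)$, and satisfies $dk_m+\eta_mk_m=k_m\eta_\infty$.
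\end{proof}

\begin{proposition}\label{prop:app}
For large $n$ there are smooth flat connections $D_n^{\app}$ on $\Sigma_n$ such that $\eps(D_n^{\app})\to0$, and such that on any given compact subset of $\Sigma^\times$ we have $D_n^{\app}=D_0$ for all large $n$.
\end{proposition}

\begin{proof}
Fix a smooth function $\chi(\tau)$ on $Z$ which is $0$ near $\tau=0$ and $1$ near $\tau=1$. Since $H^2(Z)$ is a Banach algebra contained in $C^0(Z)$, the maps $\tilde k_m=\exp(\chi\log k_m)\colon Z\to\SL(2,\C)$ are defined for large $m$ and tend to $1$ in $H^2(Z)$. The flat connections
\[
d+\tilde\eta_m=\tilde k_m^*(d+\eta_m)
\]
equal $d+\eta_m$ near $\tau=0$ and $d+\eta_\infty$ near $\tau=1$. As $H^2\cdot H^1\subset H^1$, we have $\tilde\eta_m\to\eta_\infty$ in $H^1(Z)$. The tension is the sum of a linear first-order term and a quadratic term in the connection matrix, so it is continuous from $H^1(Z)$ to $L^1(Z)$. It vanishes for the model, and hence
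\begin{equation}\label{eq:err}
\int_Z|\mu(d+\tilde\eta_m)|\to0.
\end{equation}

Choose $m=m(n)\to\infty$ such that $|t_{n,p}|^{1/2}<\exp(-m-1)$ for all $p$. On each end, replace $D_0$ by the translate of $d+\tilde\eta_m$ for $m\le\tau\le m+1$, and by the model for $\tau\ge m+1$. The relation $zw=t_{n,p}$ gives $dz/z=-dw/w$, so by (A2) the two models at each node fit together. This defines $D_n^{\app}$.

Inside the sets $U_p$ the tension is supported on the annuli $m\le\tau\le m+1$, where Eq.~\eqref{eq:err} applies. Outside them it equals $d_{A_0}*_n\psi_0$, with $*_n$ the Hodge star of $J_n$. This tends uniformly to $d_{A_0}*_0\psi_0=0$.
\end{proof}

\subsection{Invariant line bundles}

The next lemma will be used twice: here for irreducibility, and in \S\ref{ss:est} for the main estimate.

Let $V$ be a hermitian bundle of any rank over a closed Riemann surface $X$. Let $\nabla+\Psi$ be a connection on $V$, with $\nabla$ unitary and $\Psi$ hermitian, which preserves a complex line subbundle $L$. For a local unit section $e$ of $L$ put
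\[
\beta=\langle\Psi e,e\rangle,\qquad N=\Psi e-\beta e,\qquad \nu=\langle(d_\nabla*\Psi)e,e\rangle.
\]
The real forms $\beta$ and $\nu$ and the norm of $N$ do not depend on the choice of $e$.

\begin{lemma}\label{lem:line}
In this situation,
\[
2\int_X|N|^2\le\int_X|\nu|\qquad\text{and}\qquad\int_X|d*\beta|\le2\int_X|\nu|.
\]
\end{lemma}

\begin{proof}
Since $(\nabla_j+\Psi_j)e$ lies in $L$, the component of $\nabla_je$ orthogonal to $L$ is $-N_j$. Since $|e|=1$, its component along $L$ is an imaginary multiple of $e$. Therefore
\[
\partial_j\beta_j=\langle(\nabla_j\Psi_j)e,e\rangle+2\re\langle\Psi_je,\nabla_je\rangle
=\langle(\nabla_j\Psi_j)e,e\rangle-2|N_j|^2.
\]
Summing over $j$ gives $d*\beta=\nu-2|N|^2\,dx\wedge dy$. The first inequality follows by Stokes' theorem, and the second then by the triangle inequality.
\end{proof}

\begin{corollary}\label{cor:irr}
The connection $D_n^{\app}$ is irreducible for all large $n$.
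\end{corollary}

\begin{proof}
By (A3), $\det\Phi_0$ has a simple zero $o$, which by (A1) is not a node. Write $\Phi_0=\varphi\,dz$ near $o$. The matrix $\varphi(o)$ has zero trace and determinant, so it is nilpotent. It is nonzero, since otherwise $\det\varphi$ would vanish to second order. Thus it is not diagonalizable.

It follows that the two hermitian components of $\psi_0(o)$ have no common eigenvector, because such a vector and its orthogonal complement would diagonalize $\varphi(o)$. By compactness, $|\psi_0e-\langle\psi_0e,e\rangle e|$ has a positive lower bound for all unit vectors $e$ over a neighborhood of $o$. On this neighborhood $D_n^{\app}=D_0$ for large $n$, and $J_n\to J_0$. A line subbundle preserved by $D_n^{\app}$ would thus have $\int_{\Sigma_n}|N|^2\ge c$, with $c>0$ independent of $n$. Lemma~\ref{lem:line} would then give $2c\le\eps(D_n^{\app})$, which fails for large $n$.
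\end{proof}

\section{Gluing theorem}\label{s:glue}

\subsection{A conformally invariant estimate}\label{ss:est}

From now on $K$ denotes absolute constants. We begin with a fact about functions.

\begin{lemma}\label{lem:scalar}
Let $v$ be a smooth real function on a closed Riemann surface $X$. Then on every coordinate disk $B\subset X$,
\[
\|dv\|_{L^1(B)}\le K\int_X|d*dv|.
\]
\end{lemma}

\begin{proof}
If the right-hand side vanishes, then $dv=0$. Otherwise we scale $v$ so that $\int_X|d*dv|=1$. For $c\in\R$, the equation $u+u^3=v-c$ defines a smooth real function $u$ on $X$. By the intermediate value theorem we can choose $c$ such that $\int_Bu=0$. Since $dv=(1+3u^2)\,du$,
\[
\int_X|du|^2\le\int_Xd(\arctan u)\wedge*dv=-\int_X(\arctan u)\,d*dv\le\frac\pi2.
\]
The Sobolev--Poincar\'e inequality on the unit disk gives $\|u\|_{L^4(B)}\le K$. Hence $\|dv\|_{L^1(B)}\le\|1+3u^2\|_{L^2(B)}\|du\|_{L^2(B)}\le K$.
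\end{proof}

Now let $D=A+\psi$ be a connection on $E$, and let $g$ be a positive definite hermitian section of $\SL(E)$. Write $D'=g^*D=A'+\psi'$ and $a=A'-A$. The relation $D\circ g=g\circ D'$ reads
\begin{equation}\label{eq:dg}
d_Ag=ga+g\psi'-\psi g.
\end{equation}
The left-hand side is hermitian. Equating the right-hand side with its adjoint, we get
\begin{equation}\label{eq:a}
ag+ga=[\psi+\psi',g].
\end{equation}
The following estimate is the heart of the proof. It does not require, or yield, a bound on $g$ itself.

\begin{proposition}\label{prop:est}
Suppose that $X$ is closed and $\mu(D')=0$, and put $\eps=\eps(D)$. Then on every coordinate disk $B\subset X$,
\[
\|D'-D\|_{L^1(B)}\le K(\eps^{1/2}+\eps).
\]
\end{proposition}

\begin{proof}
On $V=\End(E)$ consider the unitary connection and the hermitian $1$-form given by
\[
\nabla s=d_As-sa,\qquad \Psi s=\psi s-s\psi'.
\]
Eq.~\eqref{eq:dg} says that $(\nabla+\Psi)g=0$. So Lemma~\ref{lem:line} applies to $L=\C g$ and $e=g/|g|$, and $\beta=-d\log|g|$. Moreover $(d_\nabla*\Psi)s=\mu(D)s-s\mu(D')=\mu(D)s$, so that $|\nu|\le|\mu(D)|$. Lemma~\ref{lem:line}, followed by the Cauchy--Schwarz inequality for $N$ and by Lemma~\ref{lem:scalar} for $v=\log|g|$, yields
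\begin{equation}\label{eq:Nbeta}
\|N\|_{L^1(B)}\le K\eps^{1/2},\qquad\|\beta\|_{L^1(B)}\le K\eps.
\end{equation}

It remains to bound the trace-free form $\xi=D'-D=a+\psi'-\psi$ pointwise. By Eq.~\eqref{eq:a},
\[
\xi g+g\xi=2(\psi'g-g\psi)=-2(\Psi g)^*.
\]
At a given point, choose a unitary basis in which $g=\operatorname{diag}(\lambda_1,\lambda_2)$. Since $\xi_{22}=-\xi_{11}$ and $\lambda_1,\lambda_2>0$,
\[
|\xi g+g\xi|^2=4(\lambda_1^2+\lambda_2^2)|\xi_{11}|^2+(\lambda_1+\lambda_2)^2\big(|\xi_{12}|^2+|\xi_{21}|^2\big)\ge|g|^2|\xi|^2.
\]
Thus $|\xi|\le2|\Psi e|\le2|N|+2|\beta|$, and Eq.~\eqref{eq:Nbeta} gives the claim.
\end{proof}

\subsection{Convergence}

Passing from $L^1$ to $C^\infty$ is a matter of interior regularity.

\begin{lemma}\label{lem:reg}
Let $d+\omega_n$ be connections on the trivial hermitian bundle of rank $2$ over $B$, with $\omega_n$ bounded in $C^\infty_{\mathrm{loc}}(B)$. Let $g_n\colon B\to\SL(2,\C)$ be smooth and positive definite hermitian, and suppose that $d+\omega_n'=g_n^*(d+\omega_n)$ is harmonic. If $\omega_n'-\omega_n\to0$ in $L^1(B)$, then $\omega_n'-\omega_n\to0$ in $C^\infty_{\mathrm{loc}}(B)$.
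\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem it suffices to bound $\omega_n'$ in $C^\infty_{\mathrm{loc}}(B)$. We drop the index $n$ and use the notation of \S\ref{ss:est}. All bounds below are uniform in $n$.

\smallskip
\noindent\textbf{Step 1.} \emph{The form $\psi'$ is locally bounded.}
This is the usual Bochner argument. With $\nabla'$ the covariant derivative of $A'$ on endomorphisms, harmonicity means
\[
\nabla'_x\psi'_y=\nabla'_y\psi'_x,\qquad \nabla'_x\psi'_x+\nabla'_y\psi'_y=0,\qquad[\nabla'_x,\nabla'_y]=-\operatorname{ad}[\psi'_x,\psi'_y].
\]
Hence $\sum_j\nabla'_j\nabla'_j\psi'_l=\sum_j[\psi'_j,[\psi'_j,\psi'_l]]$. Since $\operatorname{ad}\psi'_j$ is self-adjoint, we obtain, with $\Delta=\partial_x^2+\partial_y^2$,
\[
\tfrac12\Delta|\psi'|^2=|\nabla'\psi'|^2+2\,|[\psi'_x,\psi'_y]|^2.
\]
The function $f=(1+|\psi'|^2)^{1/2}$ satisfies $|df|\le|\nabla'\psi'|$, and so $f\Delta f=\frac12\Delta|\psi'|^2-|df|^2\ge0$. It is bounded in $L^1_{\mathrm{loc}}$ by hypothesis, hence locally bounded by the mean value inequality.

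\smallskip
\noindent\textbf{Step 2.} \emph{All derivatives of $\omega'$ are locally bounded.}
Put $h=g/\Tr g$, so that $|h|\le1$. In an eigenbasis of $g$, Eq.~\eqref{eq:a} shows that $a$ has zero diagonal, and then that $a=[\psi+\psi',h]$. Therefore
\begin{equation}\label{eq:omega}
\omega'=\omega+\psi'-\psi+[\psi+\psi',h].
\end{equation}
Write $\psi'=\varphi\,dz+\varphi^*\,d\bar z$, and let $A'_{\bar z}$ be the $d\bar z$-coefficient of the skew-hermitian part of $\omega'$. The relation $dg=g\omega'-\omega g$ and the second equation in Eq.~\eqref{eq:hit} give
\[
dh=h\omega'-\omega h-\Tr(h\omega'-\omega h)\,h,\qquad\partial_{\bar z}\varphi=-[A'_{\bar z},\varphi].
\]
Substituting Eq.~\eqref{eq:omega}, we see that $Y=(h,\varphi)$ solves a system $\partial_{\bar z}Y=\mathcal P(Y,\omega)$, where $\mathcal P$ is a fixed polynomial in the matrix entries and their conjugates.

By Step 1, $Y$ is locally bounded. The interior $L^4$ estimate for $\partial_{\bar z}$ thus bounds $Y$ in $W^{1,4}_{\mathrm{loc}}$. For $\ell\ge1$ the space $W^{\ell,4}_{\mathrm{loc}}$ is an algebra, so the same estimate turns a bound in $W^{\ell,4}_{\mathrm{loc}}$ into one in $W^{\ell+1,4}_{\mathrm{loc}}$. Hence $Y$ is bounded in $C^\infty_{\mathrm{loc}}$, and by Eq.~\eqref{eq:omega} so is $\omega'$.
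\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D_n^{\app}$ be the flat connections of Proposition~\ref{prop:app}. For large $n$ they are irreducible by Corollary~\ref{cor:irr}. Theorem~\ref{thm:DC} therefore gives positive definite hermitian sections $g_n$ of $\SL(E)$ such that
\[
D_n=g_n^*D_n^{\app}=A_n+\psi_n
\]
is harmonic. With $\Phi_n=\frac12(\psi_n+i*_n\psi_n)$, the pair $(A_n,\Phi_n)$ is a smooth solution of Eq.~\eqref{eq:hit} on $\Sigma_n$.

Fix a point of $\Sigma^\times$ and a unitary frame of $E$ near it. Around this point choose coordinate disks for $J_n$ which converge in $C^\infty$ to a coordinate disk for $J_0$. If $J_n=J_0$, one fixed disk will do; in general this is the continuous dependence of isothermal coordinates on the complex structure \cite{ES}. For large $n$ we have $D_n^{\app}=D_0$ on these disks, so its connection matrices are bounded in $C^\infty_{\mathrm{loc}}(B)$.

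Since $\eps(D_n^{\app})\to0$, Proposition~\ref{prop:est} shows that $D_n-D_0\to0$ in $L^1(B)$. By Lemma~\ref{lem:reg} the convergence holds in $C^\infty_{\mathrm{loc}}(B)$. The point was arbitrary, so $D_n\to D_0$ in $C^\infty$ on compact subsets of $\Sigma^\times$. Taking unitary and hermitian parts, and using $*_n\to*_0$, we conclude that $(A_n,\Phi_n)\to(A_0,\Phi_0)$ in the same sense.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} O.~Biquard and P.~Boalch, \emph{Wild non-abelian Hodge theory on curves}, Compos. Math. \textbf{140} (2004), 179--204.

\bibitem{BG} L.~Boccardo and T.~Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989), 149--169.

\bibitem{Co} K.~Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

\bibitem{Do} S.~K.~Donaldson, \emph{Twisted harmonic maps and the self-duality equations}, Proc. London Math. Soc. (3) \textbf{55} (1987), 127--131.

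\bibitem{ES} C.~J.~Earle and A.~Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. \textbf{4} (1970), 169--185.

\bibitem{Hi} N.~J.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. (3) \textbf{55} (1987), 59--126.

\bibitem{Ky} G.~Kydonakis, \emph{Model Higgs bundles in exceptional components of the $\mathrm{Sp}(4,\R)$-character variety}, arXiv:1805.10497.

\bibitem{LR} P.~Laurain and T.~Rivi\`ere, \emph{Optimal estimate for the gradient of Green's function on degenerating surfaces and applications}, arXiv:1307.5425.

\bibitem{LS} Y.~Li and R.~Sun, \emph{Integral gradient estimates on a closed surface}, arXiv:2507.12790.

\bibitem{Mo} T.~Mochizuki, \emph{Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces}, J. Topol. \textbf{9} (2016), 1021--1073.

\bibitem{MS} T.~Mochizuki and Sz.~Szab\'o, \emph{Asymptotic behaviour of large-scale solutions of Hitchin's equations in higher rank}, arXiv:2303.04913.

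\bibitem{Si} C.~T.~Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

\bibitem{Sw} J.~Swoboda, \emph{Moduli spaces of Higgs bundles on degenerating Riemann surfaces}, Adv. Math. \textbf{322} (2017), 637--681; arXiv:1507.04382.

\bibitem{Wo} M.~Wolf, \emph{Infinite energy harmonic maps and degeneration of hyperbolic surfaces in moduli space}, J. Differential Geom. \textbf{33} (1991), 487--539.

\end{thebibliography}

\end{document}
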